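# Counting conjugacy classes in free nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjugacy growth function of a finitely generated group counts the conjugacy classes that meet the ball of radius $n$. We determine its asymptotics for free nilpotent groups of every rank and class, with respect to every finite generating set. The answer is a constant times an explicit power of $n$, and a logarithmic factor appears exactly in rank two and class two or six. We also locate a typical conjugacy class in the lower central series, and count free homotopy classes of loops on the associated nilmanifolds.

*2020 Mathematics Subject Classification: 20F18, 20F69, 20E45, 17B01, 22E25.*

## 1 Introduction

The *length* of a conjugacy class, in a group with a finite generating set $S$, is the length of the shortest word that represents one of its elements. The *conjugacy growth function* $\kappa(n)$ counts the classes of length at most $n$. For the fundamental group of a closed manifold, conjugacy classes are free homotopy classes of loops, so $\kappa$ is an algebraic counterpart of the counting function for closed geodesics.

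The ordinary growth of a nilpotent group is well understood. Its degree is given by the formula of Bass and Guivarc'h [Bas72, Gui73], and Pansu [Pan83] proved that it is asymptotic to a constant times a power of $n$. Much less is known about $\kappa$. Babenko [Bab88] found that it has order $n^2\log n$ for the Heisenberg group, see also [GS10, Example 2.4]. Evetts [Eve23] found its order for the groups of class two whose derived subgroup is infinite cyclic. To our knowledge, even the order of magnitude has not been determined for free nilpotent groups of class at least three.

In this paper we solve this problem for all free nilpotent groups, and we obtain an asymptotic formula. Let $\mu_i$ be the dimension of the degree $i$ part of the free Lie algebra on $d\ge2$ generators, and put
$$D_k=\mu_1+2\mu_2+\cdots+k\mu_k,\qquad D_0=0 .$$
The free nilpotent group of rank $d$ and class $c\ge 2$ has ordinary growth of degree $D_c$. We prove in Theorem 6.2 that
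$$\kappa(n)\sim C\,n^{\,D_c-D_{\lfloor c/2\rfloor}-D_{\lfloor (c-1)/2\rfloor}}$$
for a constant $C=C(S)>0$, with exactly three exceptions. When $d=2$, the right-hand side must be multiplied by $\log n$ for $c=2$ and $c=6$, and by $n^2$ for $c=4$.

The paper is organized as follows. In Section 2 we recall logarithmic coordinates and Pansu's theorem, and sort the conjugacy classes by their depth in the lower central series. Section 3 describes centralizers. This description also underlies the count by O'Brien and Voll [OV15] of conjugacy classes in finite relatively free $p$-groups. Here we need in addition to bound the size of conjugating elements. In Section 4 we count group elements weighted by their divisibility, which is where the three exceptions come from. Section 5 gives the asymptotics in each depth, by the unfolding argument familiar from the geometric side of the Selberg trace formula. In Section 6 we compare the depths and prove the main theorem.

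## 2 The free nilpotent group

Fix integers $d,c\ge2$. Let $L_i$ be the degree $i$ part of the free real Lie algebra on $e_1,\dots,e_d$, so that $\mu_i=\dim L_i$. We refer to [Reu93] for background. Let
$$G=L_1\oplus\cdots\oplus L_c ,$$
with the Baker–Campbell–Hausdorff product truncated in degree $c$. We write $g=(g_1,\dots,g_c)$ for an element of $G$. In these coordinates $g^s=sg$ for $s\in\mathbb R$, and $hgh^{-1}=\exp(\operatorname{ad}h)\,g$. The *dilations* $\delta_t(g)=(tg_1,t^2g_2,\dots,t^cg_c)$, for $t>0$, are automorphisms. The lower central series consists of the subgroups $G_j=\{g\mid g_1=\dots=g_{j-1}=0\}$.

The subgroup generated by $e_1,\dots,e_d$ is the free nilpotent group of rank $d$ and class $c$, and it is a lattice in $G$. Our arguments apply to all lattices, so from now on $\Gamma$ is any lattice in $G$. Put $\Gamma_j=\Gamma\cap G_j$. By Mal'cev's theory [Rag72, Chapter II], the map $\gamma\mapsto\gamma_j$ sends $\Gamma_j$ onto a lattice $\Lambda_j\subset L_j$.

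Multiplication by $g'\in G_i$ leaves the components of degree less than $i$ unchanged, and adds $g'_i$ in degree $i$. This gives the following property, which lets us count lattice points one degree at a time.

> **(T)** Among the elements of $\Gamma$ that agree with a given one in all degrees less than $i$, the components of degree $i$ form a coset of $\Lambda_i$.

We normalize Lebesgue measure on $L_i$ so that $\Lambda_i$ has covolume one. The product measure on $G/G_{m+1}$ is then a two-sided Haar measure, the image of $\Gamma$ has covolume one, and $\delta_t$ multiplies volumes by $t^{D_m}$.

**Definition 2.1.** A *length function* $\ell$ on $\Gamma$ is either the word length for a finite generating set, or the function $\gamma\mapsto\operatorname{dist}(1,\gamma)$ for the lift to $G$ of a Riemannian metric on $\Gamma\backslash G$. We denote by $\kappa(n)$ the number of conjugacy classes of $\Gamma$ that contain an element $\gamma$ with $\ell(\gamma)\le n$.

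The following is Pansu's theorem [Pan83], in the case of a graded group. See also [Bre14].

**Theorem 2.2.** *For every length function $\ell$ there is a continuous proper function $\|\cdot\|\colon G\to[0,\infty)$, vanishing only at the identity, such that*
$$\|gh\|\le\|g\|+\|h\|,\qquad \|g^{-1}\|=\|g\|,\qquad\|\delta_tg\|=t\|g\|,$$
*and such that $\ell(\gamma)/\|\gamma\|\to1$ as $\gamma\to\infty$ in $\Gamma$.*

Fix $\ell$ and $\|\cdot\|$. By homogeneity, $\|g\|$ is comparable to $\max_i|g_i|^{1/i}$ for any Euclidean norms on the $L_i$. We scale these norms so that $|g_i|\le\|g\|^i$. The constants implied by $\ll$ and $O(\cdot)$ may depend on $\Gamma$ and $\ell$.

**Definition 2.3.** For $g\in G$, let $f(g)=\inf_{h\in G}\|hgh^{-1}\|$. We say that $g$ has *depth* $j$ if $g\in G_j\setminus G_{j+1}$, and we then call $g_j$ its *leading term*. All three are invariant under conjugation. Let $N_j(t)$ be the number of conjugacy classes of $\Gamma$ of depth $j$ on which $f\le t$, and let $N(t)=1+N_1(t)+\dots+N_c(t)$.

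There is a compact set $K$ with $G=K\Gamma$. Hence, for $\gamma\in\Gamma$,
$$f(\gamma)\le\min_{\eta\in\Gamma}\|\eta\gamma\eta^{-1}\|\le f(\gamma)+O(1).\tag{1}$$
Together with Theorem 2.2, this shows that for every $\varepsilon>0$ and all large $n$,
$$N((1-\varepsilon)n)\le\kappa(n)\le N((1+\varepsilon)n).\tag{2}$$
So it is enough to study the functions $N_j$.

## 3 Centralizers

In Sections 3 to 5 we fix a depth $j\in\{1,\dots,c\}$ and write
$$m=c-j,\qquad X=G_j\setminus G_{j+1},\qquad H=G/G_{m+1},\qquad\Delta=\Gamma/\Gamma_{m+1}.$$
Since $G_{m+1}$ commutes with $G_j$, conjugation defines an action of $H$ on $X$, which we denote by $h\cdot g$. The conjugacy classes of depth $j$ are the orbits of $\Delta$ on $\Gamma\cap X$.

Let $\bar g$ be the image of $g\in X$ in $H$. It is trivial if $m<j$, and has infinite order if $m\ge j$. A fundamental domain for right multiplication by the cyclic group $\langle\bar g\rangle$ is
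$$F_g=\begin{cases}H&\text{if }m<j,\\ \{h\in H\mid 0\le\langle h_j,g_j\rangle<|g_j|^2\}&\text{if }m\ge j.\end{cases}$$

Freeness enters through the following classical fact.

**Lemma 3.1.** *Let $v\in L_j$ be nonzero. The map $L_i\to L_{i+j}$, $w\mapsto[w,v]$, is injective if $i\ne j$, and has kernel $\mathbb Rv$ if $i=j$.*

*Proof.* If $[w,v]=0$, then $v$ and $w$ span an abelian subalgebra of the free Lie algebra. By the Shirshov–Witt theorem [Reu93, Chapter 2], every subalgebra is free. So this one has dimension one. ∎

**Proposition 3.2.**

1. *The stabilizer of $g\in X$ in $H$ is $\{\bar g^{\,s}\mid s\in\mathbb R\}$.*
2. *For every compact set $K\subset X$ there is a compact set $K'\subset H$ with the following property: if $g\in K$, $h\in F_g$ and $h\cdot g\in K$, then $h\in K'$.*
3. *The function $f$ is continuous on $X$, and the infimum defining it is attained.*

*Proof.* Expanding $\exp(\operatorname{ad}h)\,g$, we get for $1\le i\le m$
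$$(h\cdot g)_{i+j}=g_{i+j}+[h_i,g_j]+P_i(h_1,\dots,h_{i-1};g),\tag{3}$$
where $P_i$ is a polynomial map that vanishes when $h_1=\dots=h_{i-1}=0$.

The powers of $\bar g$ fix $g$. Conversely, suppose that $h$ fixes $g$. If $m\ge j$, multiply $h$ by a real power of $\bar g$ so that $h_j\perp g_j$. If $h$ is now nontrivial, then its first nonzero component $h_i$ satisfies $[h_i,g_j]=0$ by (3). This contradicts Lemma 3.1, and proves the first statement.

For the second statement, note that $g_j$ stays in a compact subset of $L_j\setminus\{0\}$. By Lemma 3.1 and compactness, $|w|\ll_K|[w,g_j]|$ for all $w\in L_i$ with $i\neq j$, and for all $w\in L_j$ orthogonal to $g_j$. The component of $h_j$ along $g_j$ is bounded because $h\in F_g$. So (3) bounds $h_1,\dots,h_m$ one after the other.

Finally, let $g$ range over a compact set $K_0\subset X$ on which $\|g\|\le R$. The conjugates of $g$ of norm at most $R$ have the same leading term as $g$, so they lie in a compact set $K\subset X$ that contains $K_0$. Therefore $f(g)=\min_{h\in K'}\|h\cdot g\|$ on $K_0$, and the third statement follows. ∎

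**Definition 3.3.** Let $Z(\gamma)$ be the stabilizer of $\gamma\in\Gamma\cap X$ in $\Delta$. The *divisibility* of $\gamma$ is the index $e(\gamma)=[Z(\gamma):\langle\bar\gamma\rangle]$.

The divisibility depends only on the conjugacy class. If $m<j$, then $Z(\gamma)$ is trivial and $e(\gamma)=1$. If $m\ge j$, then $Z(\gamma)$ is a discrete subgroup of the line $\{\bar\gamma^s\}$, so it is generated by $\bar\gamma^{1/e(\gamma)}$. In this case an integer $k\geq 1$ divides $e(\gamma)$ if and only if $\bar\gamma$ is a $k$-th power in $\Delta$.

**Example 3.4.** Take the Heisenberg group, where $d=c=2$, and let $j=1$. Then $\Delta=\mathbb Z^2$, and an element with leading term $(x,y)$ has divisibility $\gcd(x,y)$.

## 4 The distribution of the divisibility

The average size of $e(\gamma)$ is governed by the number
$$b_j=\mu_j+\mu_{j+1}+\dots+\mu_{c-j},$$
which is zero when $m<j$. For $t\ge2$ we set
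$$w_j(t)=\begin{cases}t^j&\text{if }b_j=1,\\ \log t&\text{if }b_j=2,\\ 1&\text{otherwise.}\end{cases}$$

When $m\ge j$, let $\Pi_k$ be the set of all $\gamma\in\Gamma_j$ whose image in $\Delta$ is a $k$-th power. Taking $k$-th powers multiplies all coordinates by $k$. So $\Pi_k$ satisfies (T) in the degrees $i\ge j$, with $\Lambda_i$ replaced by $k\Lambda_i$ for $j\le i\le m$.

**Proposition 4.1.** *There is a measure $\nu$ on $X$, with positive continuous density, such that for every continuous compactly supported function $\psi$ on $X$,*
$$\lim_{t\to\infty}\frac1{t^{D_c-D_{j-1}}\,w_j(t)}\sum_{\gamma\in\Gamma\cap X}e(\gamma)\,\psi(\delta_{1/t}\gamma)=\int_X\psi\,d\nu .$$

*Proof.* Choose a basis of each $\Lambda_i$, and let $B\subset X$ be a closed box in the resulting coordinates on $G_j$. It is enough to prove the formula for the indicator function of such a box. In this proof the constants may depend on $B$.

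If $b_j=0$, then $e(\gamma)=1$, and (T) gives the formula with $\nu$ equal to Lebesgue measure. If $b_j=1$, then $m=j$ and $\Lambda_j=\mathbb Zv_0$ for some $v_0$. So $e(\gamma)=|\gamma_j|/|v_0|$, and (T) gives the formula with density $|g_j|/|v_0|$.

Assume that $b_j\ge2$. With $\varphi$ denoting Euler's function, we have $e=\sum_{k\mid e}\varphi(k)$. Therefore
$$\sum_{\gamma\in\Gamma\cap\delta_tB}e(\gamma)=\sum_{k\ge1}\varphi(k)\,|\Pi_k\cap\delta_tB| .$$
An element of $\Pi_k\cap\delta_tB$ has a nonzero leading term in $k\Lambda_j$. So only the terms with $k\le C t^j$ contribute, for some constant $C$. For these $k$, counting one coordinate at a time gives
$$|\Pi_k\cap\delta_tB|=t^{D_c-D_{j-1}}\,k^{-b_j}\left(\operatorname{vol}B+O(k/t^j)\right).$$
After division by $t^{D_c-D_{j-1}}$, the error terms add up to $O\big(t^{-j}\sum_{k\le Ct^j}k^{2-b_j}\big)$, which is $o(w_j(t))$. If $b_j\ge3$, then
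$$\sum_{k\ge1}\varphi(k)k^{-b_j}=\frac{\zeta(b_j-1)}{\zeta(b_j)},$$
and this number is the density of $\nu$. If $b_j=2$, then $\sum_{k\le Ct^j}\varphi(k)k^{-2}\sim\frac{6j}{\pi^2}\log t$, and the density is $6j/\pi^2$. ∎

## 5 Conjugacy classes of a given depth

We are going to show that the exponent attached to depth $j$ is
$$\alpha_j=D_c-D_{j-1}-D_{c-j}.$$
Proposition 4.1 says nothing about elements with a small leading term, so we begin with an upper bound that covers them. We call the depth $j$ *irregular* if $\mu_j=1$ and $m>j$, and *regular* otherwise. We will see in Section 6 that an irregular depth never contributes to the main term.

**Lemma 5.1.** *Let $t\ge2$ and $0<\varepsilon\le1$. If $j$ is regular, then the number of conjugacy classes of depth $j$ with $f(\gamma)\le t$ and $|\gamma_j|\le\varepsilon t^j$ is $O(\varepsilon\, t^{\alpha_j}w_j(t))$. In particular $N_j(t)\ll t^{\alpha_j}w_j(t)$. If $j$ is irregular, then $N_j(t)\ll t^{\alpha_j}\log^2 t$.*

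*Proof.* Put $R=t^j$ and $\mu=\mu_j$. Since $f(\gamma)\le t$ implies $|\gamma_j|\le R$, the case $\varepsilon=1$ counts all $N_j(t)$ classes.

By (1), each class under consideration has a representative $\gamma$ with $\|\gamma\|\ll t$. By (T), there are $\gg t^{D_m}$ elements $\eta\in\Delta$ with $|\eta_i|\le t^i$ for all $i$. Each has a lift to $G$ of norm $O(t)$. Hence all the conjugates $\eta\cdot\gamma$ lie in the set
$$E=\{\gamma'\in\Gamma\cap X\mid \|\gamma'\|\le Ct,\ |\gamma'_j|\le\varepsilon R\},$$
for a suitable constant $C$. If $m<j$, these conjugates are distinct. Moreover $|E|\ll\varepsilon\,t^{D_c-D_{j-1}}$, and we are done.

Let $m\ge j$. Two elements $\eta,\eta'$ give the same conjugate only if $\eta'=\eta z$ with $z\in Z(\gamma)$. Such a $z$ is determined by $z_j=\eta_j'-\eta_j$, which is an integer multiple of $\gamma_j/e(\gamma)$ of length at most $2R$. So each conjugate arises at most $5e(\gamma)R/|\gamma_j|$ times, and the number of classes is
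$$\ll t^{-D_m}\sum_{\gamma\in E}\frac{e(\gamma)R}{|\gamma_j|}.$$
An element $\gamma\in E$ with $e(\gamma)=k$ belongs to $\Pi_k$, and $\gamma_j=ku$ for some nonzero $u\in\Lambda_j$. In particular $k\ll R$. For given $k$ and $u$ there are $O(t^{D_c-D_j}k^{\mu-b_j})$ such elements. Since $t^{D_c-D_j-D_m}=t^{\alpha_j}R^{-\mu}$, the number of classes is $O(t^{\alpha_j}R^{-\mu}\,\Sigma)$, where
$$\Sigma=\sum_{k\ll R}k^{\mu-b_j}\sum_{\substack{u\in\Lambda_j\\0<|u|\le\varepsilon R/k}}\frac R{|u|}.$$
There are three cases.

- If $\mu\ge2$, the inner sum is $O(R(\varepsilon R/k)^{\mu-1})$. So $\Sigma\ll\varepsilon R^\mu\sum_{k\ll R}k^{1-b_j}\ll\varepsilon R^\mu w_j(t)$.
- If $\mu=1$ and $m=j$, then $b_j=1$. Summing over $k$ first gives $\Sigma\ll\varepsilon R^2\sum_u|u|^{-2}\ll\varepsilon R\,w_j(t)$.
- If $\mu=1$ and $m>j$, then $b_j\ge2$ and $\Sigma\ll R\log^2t$. ∎

To pass from elements to conjugacy classes, we use orbital integrals.

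**Definition 5.2.** For a continuous compactly supported function $\psi$ on $X$, let
$$A\psi(g)=\int_{H/\langle\bar g\rangle}\psi(h\cdot g)\,dh=\int_{F_g}\psi(h\cdot g)\,dh .$$

By Proposition 3.2 and dominated convergence, $A\psi$ is finite and continuous on $X$. It is $H$-invariant because Haar measure on $H$ is two-sided.

**Lemma 5.3.** *With the sum running over the conjugacy classes of depth $j$, we have*
$$\lim_{t\to\infty}\frac1{t^{\alpha_j}w_j(t)}\sum_{[\gamma]}A\psi(\delta_{1/t}\gamma)=\int_X\psi\,d\nu .$$

*Proof.* Write $\psi_t=\psi\circ\delta_{1/t}$. The substitution $h\mapsto\delta_th$ gives $A\psi_t(\gamma)=t^{D_m}A\psi(\delta_{1/t}\gamma)$. Choose a bounded measurable set $\Phi$ such that $H$ is the disjoint union of the sets $\Phi\eta$, for $\eta\in\Delta$. It has volume one. For $\gamma\in\Gamma\cap X$,
$$A\psi_t(\gamma)=\sum_{\eta\in\Delta/\langle\bar\gamma\rangle}\int_\Phi\psi_t(h\eta\cdot\gamma)\,dh=e(\gamma)\sum_{\gamma'\in[\gamma]}\int_\Phi\psi_t(h\cdot\gamma')\,dh .$$
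Summing over the classes, we obtain the identity
$$t^{D_m}\sum_{[\gamma]}A\psi(\delta_{1/t}\gamma)=\sum_{\gamma\in\Gamma\cap X}e(\gamma)\int_\Phi\psi\big(\delta_{1/t}h\cdot\delta_{1/t}\gamma\big)\,dh .$$
As $t\to\infty$, the set $\delta_{1/t}\Phi$ shrinks to the identity. So the functions $g\mapsto\int_\Phi\psi(\delta_{1/t}h\cdot g)\,dh$ converge uniformly to $\psi$, with supports in a fixed compact subset of $X$. Now apply Proposition 4.1. ∎

**Theorem 5.4.** *If $j$ is regular, then $N_j(t)\sim C_j\,t^{\alpha_j}w_j(t)$ for some constant $C_j>0$.*

*Proof.* Put $a(t)=t^{\alpha_j}w_j(t)$ and $\rho(g)=|g_j|^{1/j}$. The functions $f$ and $\rho$ are continuous and $H$-invariant on $X$. They are homogeneous of degree one under dilations, and $0<\rho\le f$. Let $\sigma_t$ be the measure on the open quadrant $Q=(0,\infty)^2$ that has a point mass $1/a(t)$ at $(f(\gamma)/t,\rho(\gamma)/t)$ for each class $[\gamma]$ of depth $j$. Then $N_j(t)/a(t)=\sigma_t\big((0,1]\times(0,\infty)\big)$.

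We first show that $\sigma_t$ converges. Let $\theta\geq 0$ be continuous and compactly supported on $Q$, and put $\chi=\theta(f,\rho)$. Every point in the support of $\chi$ is conjugate to a point of a fixed compact set $K\subset X$, because the infimum defining $f$ is attained. Choose a continuous compactly supported $\psi_0\ge0$ that is positive on $K$. Then $A\psi_0>0$ on the support of $\chi$. So the function $\psi=\chi\psi_0/A\psi_0$, extended by zero, is continuous and compactly supported, and $A\psi=\chi$. Lemma 5.3 gives
$$\int\theta\,d\sigma_t\longrightarrow\int\psi\,d\nu ,$$
and the limit is positive unless $\chi=0$. Hence $\sigma_t$ converges vaguely to a nonzero Radon measure $\sigma$ on $Q$.

There is an exponent $\beta$ such that $a(st)/a(t)\to s^\beta$ for every $s>0$. It follows that $\sigma(sB)=s^\beta\sigma(B)$ for all Borel sets $B$. A compact horizontal or vertical segment has uncountably many disjoint dilates inside a compact subset of $Q$, so it has measure zero. Thus, for $0<r<1$, the rectangle $B_r=[r/2,1]\times[r,2]$ satisfies $\sigma_t(B_r)\to\sigma(B_r)$.

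The classes counted by $N_j(t)$ that do not contribute to $\sigma_t(B_r)$ have $|\gamma_j|<r^jt^j$. By Lemma 5.1,
$$0\le N_j(t)/a(t)-\sigma_t(B_r)\ll r^j .$$
Letting $t\to\infty$ and then $r\to0$, we find that $N_j(t)/a(t)$ converges to $C_j=\sigma\big((0,1]\times(0,\infty)\big)$. This number is finite by Lemma 5.1. It is positive because $\sigma$ is nonzero and homogeneous. ∎

## 6 The conjugacy growth function

It remains to compare the depths. Put $a_k=k\mu_k$. By Witt's formula [Reu93], $a_k$ is the number of words of length $k$ on $d$ letters that are not proper powers. For $d=2$, the sequence $\mu_k$ begins with $2,1,2,3,6,9$.

**Lemma 6.1.** *We have $a_k<a_{k+1}$, except that $a_1=a_2=2$ when $d=2$. Moreover $\mu_k=1$ only for $(d,k)=(2,2)$, and $\mu_k=2$ only for $(d,k)=(2,1)$ and $(2,3)$.*

*Proof.* We have $a_1=d$ and $a_2=d^2-d$. For $k\ge2$,
$$a_{k+1}\ge d^{k+1}-\sum_{1\le i\le(k+1)/2}d^i\ge d^{k+1}-d^k\ge d^k>a_k .$$
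In particular $\mu_{k+1}\ge d^k/(k+1)$. This is at least $3$ if $d\ge3$ and $k\ge2$, or if $d=2$ and $k\ge4$. The remaining values are $\mu_1=d$, $\mu_2=\binom d2$, and those listed above for $d=2$. ∎

**Theorem 6.2.** *Let $d,c\ge2$. Let $\Gamma$ be the free nilpotent group of rank $d$ and class $c$, or any other lattice in $G$, and let $\ell$ be a length function on $\Gamma$. Put*
$$\alpha=D_c-D_{\lfloor c/2\rfloor}-D_{\lfloor(c-1)/2\rfloor}.$$
*Then there is a constant $C>0$ such that, as $n\to\infty$,*
$$\kappa(n)\sim\begin{cases}C\,n^{\alpha}\log n&\text{if }(d,c)=(2,2)\text{ or }(2,6),\\ C\,n^{\alpha+2}&\text{if }(d,c)=(2,4),\\ C\,n^{\alpha}&\text{otherwise.}\end{cases}$$

*Proof.* For $1\le j<c$ we have
$$\alpha_{j+1}-\alpha_j=a_{c-j}-a_j.\tag{4}$$
By Lemma 6.1, this is nonnegative for $j\le c/2$ and nonpositive for $j\ge c/2$. So the largest exponent is $\alpha_{\lfloor c/2\rfloor+1}=\alpha$. If $c$ is even, then also $\alpha_{c/2}=\alpha$.

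An irregular depth occurs only for $d=2$, $j=2$ and $c\ge5$. In that case $\alpha-\alpha_2\ge a_{c-2}-a_2>0$, so $N_2(t)=o(t^\alpha)$ by Lemma 5.1. Theorem 5.4 applies to all other depths.

By Lemma 6.1, the sum of two consecutive $\mu_k$ is at least $3$. So $b_j\in\{1,2\}$ if and only if $c=2j$ and $\mu_j\le2$. This happens exactly for $d=2$ and $j=1,2,3$, where $w_j(t)$ is $\log t$, $t^2$ and $\log t$, respectively. In each of these cases $\alpha_j=\alpha$. Adding up the $N_j$ gives the stated asymptotics for $N(t)$, and (2) transfers them to $\kappa(n)$. ∎

**Example 6.3.** In class two and rank $d\ge3$ we get $\kappa(n)\sim Cn^{d(d-1)}$. In class three we get $\kappa(n)\sim Cn^{d^3+d^2-3d}$ for all $d\ge2$. In ranks two and three, the first orders of growth are as follows.

| $c$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $d=2$ | $n^2\log n$ | $n^6$ | $n^{18}$ | $n^{44}$ | $n^{92}\log n$ | $n^{212}$ |
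| $d=3$ | $n^6$ | $n^{27}$ | $n^{93}$ | $n^{327}$ | $n^{999}$ | $n^{3159}$ |

Almost every element of a large ball has depth one. Conjugacy classes are instead concentrated in the middle of the lower central series.

**Corollary 6.4.** *Among the conjugacy classes of length at most $n$, the proportion of those of depth $j$ converges as $n\to\infty$. The limit is positive exactly for the following depths:*

- *$j=1,2,3$, if $(d,c)=(2,3)$;*
- *$j=c/2$, if $d=2$ and $c\in\{2,4,6\}$;*
- *$j=\lceil c/2\rceil$ and $j=\lfloor c/2\rfloor+1$, in all other cases.*

*Proof.* The inequalities (2) hold for each depth separately. By Lemma 6.1, the difference (4) vanishes only if $c=2j$, or if $d=2$ and $\{j,c-j\}=\{1,2\}$. This identifies the depths with $\alpha_j=\alpha$. The claim now follows from Theorem 5.4 and the proof of Theorem 6.2. ∎

**Corollary 6.5.** *For every Riemannian metric on the nilmanifold $\Gamma\backslash G$, the number of free homotopy classes that contain a loop of length at most $n$ satisfies the asymptotic formula of Theorem 6.2.*

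*Proof.* The length of a shortest loop in a free homotopy class differs from the minimum of $\ell$ on the corresponding conjugacy class by at most twice the diameter of $\Gamma\backslash G$. ∎

**Remark 6.6.** For $(d,c)=(2,2)$ and $(2,6)$, Theorem 6.2 shows that $\sum_n\kappa(n)z^n$ is asymptotic to a constant times $(1-z)^{-\alpha-1}\log\frac1{1-z}$ as $z\to1^-$. An algebraic function has a Puiseux expansion at $z=1$, so this series is transcendental for every finite generating set. For the Heisenberg group this was already known [Eve23].

Our proof gives no error term, because it tests against continuous functions and uses Pansu's theorem only in its qualitative form. We close with the corresponding question.

**Question 6.7.** When $(d,c)$ is different from $(2,2)$ and $(2,6)$, does the formula of Theorem 6.2 hold with relative error $O(n^{-\varepsilon})$ for some $\varepsilon>0$?
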